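\documentclass{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{List coloring the intersection of two matroids by maximizing a sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Guo [Coloring the intersection of two matroids, {\em Proc. Amer. Math. Soc.} \textbf{153}] used topology to show that the intersection of a $p$-colorable matroid and a $q$-colorable matroid can be colored from any lists of size $p+q$. A recent algorithm of B\'erczi, Chandrasekaran, Chekuri, Liu and Ravi needs only lists of size $p+q-1$. We give a simpler proof of this sharper bound.

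The coloring is read off from a pair of colorings of the two matroids that maximizes one explicit sum. The only property of matroids used is that a circuit never has exactly one element outside the span of a set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $V$ is a finite non-empty set and $[p]=\{1,\dots,p\}$. A \emph{complex} on the \emph{ground set} $V$ is a family of subsets of $V$ that contains every subset of each of its members. As in~\cite{BG}, all complexes are assumed to contain every singleton.

\begin{definition}
A matroid is a complex $\cm$ such that whenever $S,T\in\cm$ and $|S|<|T|$, some $v\in T\setminus S$ satisfies $S\cup\{v\}\in\cm$.
\end{definition}

\begin{definition}
A function $f$ on $V$ is proper for a complex $\cc$ if $f^{-1}(c)\in\cc$ for every value $c$. The chromatic number $\chi(\cc)$ is the least $p$ for which some $f:V\to[p]$ is proper for $\cc$.
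\end{definition}

\begin{definition}
The list chromatic number $\chi_\ell(\cc)$ is the least $k$ such that, however a list $L_v$ of $k$ colors is assigned to each $v\in V$, some function $\varphi$ with $\varphi(v)\in L_v$ for all $v$ is proper for $\cc$.
\end{definition}

Taking all lists equal shows that $\chi(\cc)\le\chi_\ell(\cc)$.

Let $\cm$ and $\cn$ be matroids on $V$. Aharoni and Berger~\cite{AB} bounded $\chi(\cm\cap\cn)$ by $2\max(\chi(\cm),\chi(\cn))$, and Berger and Guo~\cite{BG} strengthened this to
\begin{equation}\label{eq:BG}
\chi(\cm\cap\cn)\le\chi_\ell(\cm\cap\cn)\le\chi(\cm)+\chi(\cn).
\end{equation}
Both proofs are topological. Recently Aharoni, Berger, Jo\'o, Kotlar and Ziv~\cite{ABJKZ} proved without topology that
\[\chi(\cm\cap\cn)\le\chi(\cm)+\chi(\cn)-1,\]
and Arndt, Geelen and Swamy~\cite{AGS} obtained the same bound when one of the matroids is representable. These two papers do not treat lists. The list version, which implies~\eqref{eq:BG}, is due to B\'erczi, Chandrasekaran, Chekuri, Liu and Ravi~\cite{BCCLR}. The purpose of this note is to give it a simpler proof.

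\begin{thm}\label{thm:main}
Any two matroids $\cm$ and $\cn$ on $V$ satisfy
\[\chi_\ell(\cm\cap\cn)\le\chi(\cm)+\chi(\cn)-1.\]
\end{thm}

The simplest earlier proof of~\eqref{eq:BG} that we know is the one in~\cite{BCCLR}. It handles the colors in rounds, maintains an extendable partial partition of each matroid, and tracks the lowest part that each uncolored element can still enter. One then shows that each round produces a common independent set, using Krogdahl's unique matching lemma, and that no element is rejected too often. That method also runs in polynomial time and works online, which we do not claim for ours.

Here the whole process is replaced by one rule. Regard the colors as integers. Given colorings $f$ of~$\cm$ and $g$ of~$\cn$, let each $v$ mark the $f(v)+g(v)-1$ smallest colors on its list. \emph{Choose $f$ and $g$ so that the total of all marked colors is largest, and give each element the largest color it marked.}

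Two ingredients come from earlier work. Adding extremally chosen colorings of the separate matroids is the idea of~\cite{ABJKZ}, where it is traced to~\cite{ABZ}. In~\cite{ABJKZ} it is carried out by enlarging the ground set, optimizing a sequence of functions lexicographically, and applying the multiple exchange theorem for bases. The exchange along a shortest cycle in Lemma~\ref{lem:permute} appears in the proof of~\cite[Lemma~2.1]{BCCLR}; we verify it directly, without Krogdahl's lemma. The new ingredient is the sum being maximized, which takes the lists into account and is increased by any such exchange inside a color class. It was suggested by Ta-Shma's proof of the isolation lemma~\cite{TaShma} and by the tropical Combinatorial Nullstellensatz~\cite{GP}, although neither result is used.

Section~\ref{sec:circuit} contains the one lemma we need, which concerns a single matroid. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}, and then note that the same rule handles more matroids and produces many colorings.

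\section{Permuting colors within a circuit}\label{sec:circuit}

A \emph{circuit} of a matroid $\cm$ is a minimal subset of $V$ that is not in $\cm$. Thus a function is proper for $\cm$ exactly when it is constant on no circuit. For $A\subseteq V$, the set $\spn(A)$ consists of $A$ and all $v$ such that $v\in C\subseteq A\cup\{v\}$ for some circuit $C$. Spanning is transitive: if $B\subseteq\spn(A)$ then $\spn(B)\subseteq\spn(A)$ (see~\cite[Section~1.4]{Oxley}). Since each element of a circuit lies in the span of the others, this gives the following.

\begin{obs}\label{obs:span}
For any $A\subseteq V$, no circuit has exactly one element outside $\spn(A)$.
\end{obs}

\begin{lem}\label{lem:permute}
Let $f$ be proper for a matroid $\cm$, and let $C$ be a circuit of $\cm$. Then the values of $f$ on $C$ can be permuted so as to give a function $f'\neq f$ that is also proper for $\cm$.
\end{lem}

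\begin{proof}
For $v\in C$ let
\[F_v=\spn\big(\{x\in V\setminus\{v\} : f(x)=f(v)\}\big).\]
For distinct $u,v\in C$, draw an arc $u\to v$ if $u\notin F_v$; note that then $f(u)\ne f(v)$. As $f$ is proper we have $v\notin F_v$, so by Observation~\ref{obs:span} some arc enters each $v\in C$. Hence there is a directed cycle, and we let $Z$ be a shortest one. Put $f'(u)=f(v)$ for each arc $u\to v$ of $Z$, and $f'=f$ outside $Z$. This permutes the values of $f$ on $C$ and changes the value at every vertex of $Z$.

Suppose that $f'$ is constant on a circuit $D$. Since $f$ is not, $D$ contains a vertex $u$ of $Z$. Let $v$ be the successor of $u$ on $Z$. Then $f'$ takes the value $f(v)$ throughout $D$, so $v\notin D$. Consider any $x\in D\setminus\{u\}$. If $x\notin Z$, then $f(x)=f'(x)=f(v)$, so $x\in F_v$. If $x\in Z$, then again $x\in F_v$, because an arc $x\to v$ would close a cycle shorter than $Z$. Thus $u$ is the only element of $D$ outside $F_v$, contrary to Observation~\ref{obs:span}.
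\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $p=\chi(\cm)$ and $q=\chi(\cn)$. Rename the colors as integers, and let the list of $v$ be
\[L_v(1)<L_v(2)<\dots<L_v(p+q-1).\]
Among all $f:V\to[p]$ proper for $\cm$ and all $g:V\to[q]$ proper for $\cn$, choose a pair that maximizes
\[w(f,g)=\sum_{v\in V}\ \sum_{i=1}^{f(v)+g(v)-1}L_v(i).\]
Color each $v$ with the last term of its inner sum, $\varphi(v)=L_v\big(f(v)+g(v)-1\big)$.

Suppose that $\varphi$ is not proper for $\cm\cap\cn$. By symmetry we may assume that it takes a constant value $c$ on a circuit $C$ of $\cm$. Take $f'$ from Lemma~\ref{lem:permute}. In passing from $w(f,g)$ to $w(f',g)$, only the inner sums of elements of $C$ can change, and each of these ended with the term $c$. So every term lost is at most $c$, and every term gained is greater than $c$. Since $\sum_v f'(v)=\sum_v f(v)$, as many terms are gained as are lost, and since $f'\ne f$, this number is positive. Hence $w(f',g)>w(f,g)$, a contradiction.
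\end{proof}

\begin{remark}
The argument applies unchanged to matroids $\cm_1,\dots,\cm_k$. Take $f_j:V\to[\chi(\cm_j)]$ proper for $\cm_j$, and end the inner sum of $v$ at $i=1+\sum_j(f_j(v)-1)$. This recovers the general bound of~\cite{BCCLR},
\[\chi_\ell(\cm_1\cap\dots\cap\cm_k)\le 1+\sum_{j=1}^k\big(\chi(\cm_j)-1\big).\]
\end{remark}

\begin{remark}
Lists of size $\chi(\cm)+\chi(\cn)$, as in~\eqref{eq:BG}, admit at least $2^{|V|}$ colorings that are proper for $\cm\cap\cn$. This is tight when $\cm=\cn=2^V$.
\end{remark}

\begin{proof}
We use an injection in the manner of~\cite{TaShma}. For $S\subseteq V$, delete the smallest color of $L_v$ if $v\in S$ and the largest otherwise, and let $w_S$ be the sum $w$ for the shortened lists. A pair $(f,g)$ maximizing $w_S$ gives a proper coloring $\varphi$. Suppose that a pair $(f',g')$ maximizing $w_{S'}$ gives the same $\varphi$. Comparing terms as above,
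\[0\ge w_S(f',g)-w_S(f,g)\ge\sum_{v\in V}\varphi(v)\big(f'(v)-f(v)\big),\]
and the second inequality is strict if $f'(v)>f(v)$ for some $v$. The same holds with $(S,f,g)$ and $(S',f',g')$ interchanged. If $f\ne f'$, adding the two gives $0>0$. So $f=f'$, and likewise $g=g'$. The position of $\varphi(v)$ in the original list is $f(v)+g(v)$ if $v\in S$ and $f(v)+g(v)-1$ otherwise, so $S=S'$.
\end{proof}

\end{document}
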